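\documentclass{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\Kmn{K_{m\times n}}
\def\M{\mathcal{M}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{defini}{Definition}[section]
\newtheorem{prop}[defini]{Proposition}
\newtheorem{lem}[defini]{Lemma}
\newtheorem{cor}[defini]{Corollary}
\newtheorem{thm}[defini]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[defini]{Remark}
\newtheorem{ex}[defini]{Example}

\begin{document}

\title[Cyclic $C_\ell$-factorizations of the complete multipartite graph]
{Cyclic $C_\ell$-factorizations\\ of the complete multipartite graph:\\
cycle length divisible by four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $C_\ell$-factorization of a graph is a partition of its edges into spanning
subgraphs whose components are $\ell$-cycles. When $\ell$ is the number of
vertices, this is a hamiltonian cycle system. Merola, Pasotti and Pellegrini
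determined when the complete multipartite graph $\Kmn$, $m$ even, has a cyclic
and symmetric hamiltonian cycle system. Pasotti and Pellegrini then settled the
existence of cyclic $C_\ell$-factorizations of $\Kmn$ for the two extreme even
lengths, $\ell=4$ and $\ell=mn$. We settle it for every $\ell$ divisible by $4$
and all $m$ and $n$. When $m$ is even, our factorizations are also symmetric.
\end{abstract}

\maketitle

\section{Introduction}

We write $\Kmn$ for the complete multipartite graph having $m\ge2$ parts with
$n$ vertices each. Its vertex set will be $\Z_{mn}$, two vertices being adjacent
when they are not congruent modulo $m$. A \emph{$C_\ell$-factor} is a spanning
subgraph whose components are cycles of length $\ell$, and a
\emph{$C_\ell$-factorization} is a set of $C_\ell$-factors partitioning the
edges. For $\ell=mn$ one obtains a \emph{hamiltonian cycle system} (HCS). A
factorization is \emph{cyclic} if $x\mapsto x+1$ permutes its factors. We call
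it \emph{$\phi_n$-symmetric} if the map $\phi_n\colon x\mapsto x+m$ fixes each
factor; for a HCS this is the notion studied by Schroeder \cite{S}.

If no automorphisms are prescribed, the existence of $C_\ell$-factorizations of
$\Kmn$ was settled by Liu \cite{L}. The cyclic problem has been studied mostly
in the hamiltonian case. It was solved for $n=1$ by Buratti and Del Fra
\cite{BDF}, and for $n=2$ by Jordon and Morris \cite{JM}. Merola, Pasotti and
Pellegrini \cite{MPP} proved that, for $m$ even, $\Kmn$ has a cyclic and
$\phi_n$-symmetric HCS exactly when $n\equiv0\pmod4$ or
$m\equiv n\equiv2\pmod4$. The analogous question for $m$ odd was answered by
Akinola and Schroeder \cite{AS}.

The work closest to ours is that of Pasotti and Pellegrini \cite{PP}, who began
the study of cyclic $C_\ell$-factorizations of $\Kmn$ for even $\ell$ and solved
the cases $\ell=4$ and $\ell=mn$. As far as we know, the problem has remained
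open for the lengths in between. Here we solve it for all multiples of $4$.

\begin{thm}\label{main}
Let $\ell\equiv0\pmod4$ be a divisor of $mn$. Then $\Kmn$ has a cyclic
$C_\ell$-factorization if and only if $n$ is even and none of the following
holds:
\begin{itemize}
\item[(a)] $n\equiv2\pmod4$, $m\equiv0\pmod4$ and $mn/\ell$ is odd;
\item[(b)] $n=2$, $m$ is a power of $2$ and $\ell>4$;
\item[(c)] $n=\ell=4$ and $m$ is a power of an odd prime.
\end{itemize}
If $m$ is even, the factorization can moreover be chosen $\phi_n$-symmetric.
\end{thm}

The main theorem of \cite{MPP} is the case $m$ even, $\ell=mn$. The case
$\ell=4$ gives \cite[Theorem 1.1]{PP}. The proof relies on two earlier results
only: the parity obstruction of \cite{MPP}, which yields (a), and the case
$n=\ell=4$, $m$ odd, of \cite{PP}.

Several of our tools also originate in these two papers. Zigzag paths, and base
cycles with just two odd differences, are used in \cite{MPP}. For $\ell=4$, the
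ideas of building factors from nested matchings, of halving the modulus, and of
using one orbit of odd length appear in \cite{PP}. The new difficulty for general
$\ell$ comes from the differences that a matching cannot reach, those of class
$0$ below. They are dealt with in Lemmas \ref{pieces} and \ref{three} and in
Section \ref{se:odd}.

Section \ref{se:pre} sets up the method, and Section \ref{se:ne} proves that the
conditions of Theorem \ref{main} are necessary. Their sufficiency follows from
Theorems \ref{n0}, \ref{l4} and \ref{l8} when $m$ is even, and from Theorem
\ref{modd} when $m$ is odd.

\section{Preliminaries}\label{se:pre}

In all constructions $n$ is even, $4\mid\ell\mid mn$, and
\[ v=mn,\qquad t=v/\ell,\qquad g=2t. \]
A \emph{difference} is an element of $\Z_v\setminus m\Z_v$, taken up to sign.
Note that $v/2$ is not a difference.

A walk $x_0,\dots,x_k$ in $\Z_v$ is determined up to translation by its
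\emph{steps} $x_i-x_{i-1}$. Its \emph{sum} is $x_k-x_0$. We describe walks by
listing steps and shorter walks in order, starting at $0$ unless a translation
is indicated. By $\overline P$ we mean the walk $P$ with all its steps negated.

\begin{defini}
A \emph{piece} is a walk with $k$ steps, where $k\mid\ell$, whose sum has order
$\ell/k$. For $r\mid v$, a \emph{starter of index $r$} is a set of pieces whose
sums are divisible by $r$ and whose vertices, omitting the last one of each
piece, form a complete system of residues modulo $r$. A list of elements of
$\Z_v$ is \emph{$M$-good} if, up to signs, it is the list of all steps of a
family of starters whose indices divide $M$.
\end{defini}

The next statement is a form of the $2$-starter criterion of Buratti and Rinaldi
\cite{BR}; see also \cite[Section 2]{PP}.

\begin{prop}\label{crit}
If every difference occurs exactly once among the steps of a family of starters,
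then $\Kmn$ has a cyclic $C_\ell$-factorization. It is $\phi_n$-symmetric if all
the indices divide $m$.
\end{prop}

\begin{proof}
Translate the pieces of a starter of index $r$ by all multiples of $r$. Every
vertex is then left by one step and entered by one step, and the translates of a
piece with $k$ steps join up, $\ell/k$ at a time, into $\ell$-cycles. This gives
a $C_\ell$-factor $F$ with $F+r=F$. The factors $F+i$, $0\le i<r$, contain
exactly once each edge whose difference is a step of the starter.
\end{proof}

A \emph{modulus} is an even divisor $M$ of $v/2$. To it we attach the integers
\[ w=\gcd(M,g),\qquad f=M/w. \]
Thus $w$ is even and $g$ has order $f$ modulo $M$. Since
$fg=\operatorname{lcm}(M,g)$ divides $v/2$, we have $4f\mid\ell$. The
\emph{class} of $x$ is the integer $a\in[0,w/2]$ with $x\equiv\pm a\pmod w$. The
class of an edge $\{x,y\}\subseteq\Z_w$ is that of $x-y$.

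A walk \emph{spans} $S\subseteq\Z_w$ if its vertices, read modulo $M$, run
exactly once through the preimage of $S$ in $\Z_M$. A piece \emph{covers} $S$ if
its sum is divisible by $M$ and it spans $S$ once its last step is deleted.
Pieces covering the members of a partition of $\Z_w$ form a starter of index $M$.

\begin{defini}
A \emph{pair} is a progression $\{x,x+g\}$; it is \emph{odd} if $x$ is odd.
Relative to a modulus $M$, a \emph{block} is a progression
$\{x+g,x+2g,\dots,x+2fg\}$, and a \emph{run} is a progression
$\{x+\delta,x+2\delta,\dots,x+(f-1)\delta\}$ with $M\mid x$ and
$\gcd(\delta,M)=w$.
\end{defini}

The terms of a block all have the same class, and split into $f$ pairs. If
$M\mid g$, then $f=1$, blocks are pairs and runs are empty.

The \emph{zigzag} $Z(A)$ of a progression $A=\{x+\delta,\dots,x+k\delta\}$ is the
walk with steps $x+k\delta,\ -(x+(k-1)\delta),\ x+(k-2)\delta,\dots$. Its
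vertices are
\[ 0,\quad x+k\delta,\quad \delta,\quad x+(k-1)\delta,\quad 2\delta,\quad\dots \]
Its sum is $\frac k2\delta$ for $k$ even and $x+\frac{k+1}2\delta$ for $k$ odd.
We shall use the following facts without further mention.
\begin{itemize}
\item The zigzag of a run spans $\{0\}$.
\item The zigzag of a block of class $a\ne0$ is a piece with sum $fg$. After a
translation it covers any prescribed edge of class $a$ in $\Z_w$.
\item An odd pair gives a starter of index $2$. An element of order $\ell$ gives
a starter of index $1$.
\item Two pairs $\{a,a+g\}$, $\{b,b+g\}$ give the piece $(a+g,\,b+g,\,-a,\,-b)$,
called a \emph{square}. If $M\mid g$, it covers $\{0,a,b,a+b\}$ provided these
residues are distinct.
\end{itemize}

We need two kinds of matchings. The \emph{nest} on an interval $[a,b]$ with an
even number of integers consists of the edges $\{a+j,b-j\}$; their lengths are
$1,3,\dots,b-a$. If $w\equiv2\pmod4$ and $y$ is odd, $\M(y)$ consists of the
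edges $\{x,-x\}$ and $\{y+x,y-x\}$ with $x\in\Z_w$ even and nonzero. It
partitions $\Z_w\setminus\{0,y\}$ and has two edges in each nonzero even class.

\begin{lem}\label{oddindex}
Let $M=2r$ be a modulus with $r$ odd, and write $w=2s$. Suppose we are given a
run $R$ and an element $c$ such that the sum of $(Z(R),c)$ is divisible by $r$ and
has order $\ell/f$. Suppose we are also given $(s-1)/2$ blocks whose residues
modulo $s$, with their negatives, exhaust $\Z_s\setminus\{0\}$. Then all these
elements together give a starter of index $r$.
\end{lem}

\begin{proof}
Modulo $r$, the first $f$ vertices of the piece $(Z(R),c)$ form the subgroup
$\gen s$, and the zigzag of each block occupies two of its cosets. Translate the
zigzags onto the edges $\{x,-x\}$ of $\Z_s\setminus\{0\}$.
\end{proof}

\begin{lem}\label{absorb}
Take as modulus a divisor $W$ of $g$ with $4\mid W$. A pair of class $W/2$, a
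pair of class $W/2-1$ and two pairs of each class $1,3,\dots,W/2-3$ give a
starter of index $W$.
\end{lem}

\begin{proof}
The first two pairs give a square covering $\{0,1,W/2,W/2+1\}$. The others cover
the nests on $[2,W/2-1]$ and $[W/2+2,W-1]$.
\end{proof}

\section{Non-existence results}\label{se:ne}

Let $|x|_2$ denote the exponent of $2$ in $x$. These are the two results we
quote.

\begin{thm}[{\cite[Theorem 3.3(a)]{MPP}}]\label{parity}
If $n$ is even, $4\mid m$ and $|\ell|_2=|m|_2+2|n|_2-1$, then no partition of the
edges of $\Kmn$ into $\ell$-cycles is invariant under $x\mapsto x+1$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{PP}}]\label{four}
For $m$ odd, $K_{m\times4}$ has a cyclic $C_4$-factorization if and only if $m$
is not a prime power.
\end{thm}

\begin{prop}
The conditions of Theorem \ref{main} are necessary.
\end{prop}

\begin{proof}
Both $mn$ and the degree $(m-1)n$ are even, so $n$ is even. Theorems
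\ref{parity} and \ref{four} exclude (a) and (c). In case (b), let $F$ be the
factor containing the edge $\{0,v/4\}$. There are only $m-1<v/2$ factors, so the
stabilizer of $F$ in $\Z_v$ has order greater than $2$. As $v$ is a power of $2$,
this stabilizer contains $v/4$. Hence $F$ contains the cycle $(0,v/4,v/2,3v/4)$,
contrary to $\ell>4$.
\end{proof}

\begin{rem}
The symmetry assertion of Theorem \ref{main} does not extend to all odd $m$. In
a factor fixed by $\phi_n$, the sets of parts met by two cycles are equal or
disjoint. Also, a cycle has equally many vertices in all the parts it meets, and
it meets at least two. If $\ell$ is a power of $2$, every cycle therefore meets
an even number of parts, and $m$ is even.
\end{rem}

\section{Existence of cyclic and symmetric $C_\ell$-factorizations, $m$ even}

We begin with an arbitrary modulus $M$. If $w\mid t$, then $|M|_2\le|t|_2$, so
$f$ is odd and $4\mid v/M$. If $w\nmid t$, then $t$ is an odd multiple of $w/2$
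and has order $2f$ modulo $M$. In this second case we put, for $M\mid x$,
\[ T=\{t,2t,\dots,(2f-1)t\},\qquad U(x)=\{x+zt: 0<z<4f,\ z\ne2f\}. \]
The set $U(x)$ consists of the block $B(x)=\{x+t,x+3t,\dots,x+(4f-1)t\}$, of class
$w/2$, and of the runs $R_1=\{x+g,\dots,x+(f-1)g\}$ and $R_2=R_1+fg$. For $f$ even,
$Z(R_1)$ and $Z(R_2)$ have sums $x+ft$ and $x+3ft$.

\begin{defini}
For $f$ even, a \emph{core} is a set $U(x)$. For $f$ odd, it is the union of a
block of class $w/2$ and two runs $R_1,R_2$ with the same $\delta$. A
\emph{standard set} consists of a core and two blocks of each class $a$ with
$0<a<w/2$.
\end{defini}

\begin{lem}\label{partition}
Let $v/M\in\{4q,4q+2\}$. Up to sign, the elements of $\Z_v\setminus M\Z_v$ split
into $v/(2M)$ blocks of each class $a$ with $0<a<w/2$, into $q$ cores and, if
$v/M=4q+2$, the set $T$. One may require that a block begin with a prescribed
pair of class different from $0$ and $w/2$.
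\end{lem}

\begin{proof}
If $a\not\equiv0,w/2\pmod w$, the elements congruent to $a$ modulo $w$ represent
their class exactly once up to sign. They form a union of cosets of $\gen g$. As
$2f\mid\ell/2$, each coset can be cut into blocks, starting wherever we like. It
remains to treat the classes $0$ and $w/2$.

Suppose $w\mid t$. The only cosets of $\gen g$ equal to their negatives are
$\gen g$ and $t+\gen g$, both of class $0$. Choosing one from each two opposite
cosets of class $w/2$, we get $q$ blocks. Class $0$ is represented by the $2q$
runs $\{iM+w,\dots,iM+(f-1)w\}$, $0\le i<2q$.

Suppose $w\nmid t$. Then $\gen t$ has odd index in $\gen{w/2}$, and each of its
cosets there contains a multiple of $M$. Choose one from each two opposite
nontrivial cosets. Its elements not divisible by $M$ split into sets $U(x)$,
because $4f\mid\ell$. From $\gen t$ itself we need the elements $zt$ with
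$0<z<\ell/2$ and $2f\nmid z$. They split as $U(0),U(4ft),\dots$ if $\ell/(4f)$ is
even, and as $T,U(2ft),U(6ft),\dots$ otherwise. Since there are $(2f-1)v/(2M)$
elements in all, the numbers are as stated.
\end{proof}

Let $B$ be a block of class $w/2$, and let $c\in B$ occur in $Z(B)$ with a minus
sign. Write $Z(B)=(P_1,-c,P_2)$ and put $Q_c=(P_2,P_1)$. As $Z(B)$ is closed
modulo $M$, the walk $Q_c$ spans $\{0,w/2\}$. Its sum is $fg+c$.

\begin{lem}\label{pieces}
\begin{itemize}
\item[(i)] A core splits into the steps of a piece covering $\{0,w/2\}$ and
$f-1$ pairs of class $w/2$.
\item[(ii)] A core and a block of class $a$, $0<a<w/2$, split into the steps of
a piece covering $\{0,w/2,a,a+w/2\}$ and $f-1$ pairs of class $a$.
\end{itemize}
\end{lem}

\begin{proof}
In (ii) let the extra block be $\{y,\dots,y+(2f-1)g\}$. Changing its sign if
necessary, we may assume $y\equiv a\pmod w$.

Let $f$ be odd, and let $\{b,\dots,b+(2f-1)g\}$ be the block of the core. The
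zigzags of $R_1$ and $R_2$ have equal sums. For (i) and (ii) take, respectively,
\[ \big(Z(R_1),\ b+fg,\ \overline{Z(R_2)},\ -b\big),\qquad
\big(Z(R_1),\ -b,\ \overline{Z(R_2)},\ y+fg,\ Q_b,\ -y\big). \]
These walks have $2f$ and $4f$ steps, and sums $2ft$ and $4ft$. So they are
pieces, and they cover the required sets. In each case two progressions of even
length $f-1$ are left, and these split into pairs.

Let $f$ be even, and let the core be $U(x)$. For (i) take
\[ \big(Z(R_1),\ -(x+t),\ Z(R_2),\ -(x+(2f-1)t)\big), \]
whose sum is $2ft$. The rest of $B(x)$ consists of progressions of even lengths
$f-2$ and $f$. For (ii), choose $\varepsilon=\pm1$ with
$3f+\varepsilon\equiv1\pmod4$. Then $c=x+(3f+\varepsilon)t$ has a minus sign in
$Z(B(x))$. Write $\{y,y+g\}=\{y_1,y_2\}$ with $y_2-y_1=\varepsilon g$, and take
\[ \big(\overline{Z(R_1)},\ c,\ \overline{Z(R_2)},\ y_1,\ Q_c,\ -y_2\big). \]
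Its sum is $-2x-4ft+2c+2ft-\varepsilon g=4ft$. The elements
$y+2g,\dots,y+(2f-1)g$ split into pairs.
\end{proof}

\begin{lem}\label{standard}
A standard set is $M$-good. If $w>2$ or $f=1$, at least $f$ of the starters can
be taken to be single odd pairs.
\end{lem}

\begin{proof}
We first build a starter of index $M$, using blocks to cover the edges listed.

If $w\equiv2\pmod4$, use Lemma \ref{pieces}(i) and the edges of $\M(w/2)$.

If $w\equiv4\pmod8$, use Lemma \ref{pieces}(ii) with the odd class $a=w/4$, and
the edges
\begin{equation}\label{edges}
\{j,-j\},\qquad 0<j<w/2,\quad j\ne w/4.
\end{equation}
There are two of these in each even class other than $0$ and $w/2$.

If $8\mid w$, use Lemma \ref{pieces}(ii) with $a=1$, the edges \eqref{edges} with
$j\ne1,w/2-1$, and the edges $\{-1,w/4\}$ and $\{w/2-1,3w/4\}$, both of odd class
$w/4+1$. The two blocks of class $2$ are still unused. Their $2f$ pairs, placed
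two at a time on $\{0,2\},\{1,3\}\subseteq\Z_4$, give starters of index $4$.

In every case what is left splits into odd pairs. If $w>2$, it includes a whole
block. If $w=2$ and $f=1$, the standard set is itself an odd pair.
\end{proof}

\begin{cor}\label{pairs}
Take as modulus a divisor $W$ of $g$ with $4\mid W$. A list of $\mu$ pairs of each
class $a$, $0<a<W/2$, and $\nu\le\mu/2$ pairs of class $W/2$ is $W$-good. At least
$\mu-\nu$ of the starters can be taken to be single odd pairs.
\end{cor}

\begin{proof}
One pair from each class $a$, $0<a<W/2$, makes up a standard set for the modulus
$W/2$, the pair of class $W/4$ being its core. So the list splits into $\nu$
standard sets for $W$ and $\mu-2\nu$ standard sets for $W/2$.
\end{proof}

By Proposition \ref{crit}, in the three theorems below it suffices to show that
the list of all differences is $m$-good.

\begin{thm}\label{n0}
If $m$ is even and $4\mid n$, then $\Kmn$ has a cyclic and $\phi_n$-symmetric
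$C_\ell$-factorization.
\end{thm}

\begin{proof}
By Lemma \ref{partition} with $M=m$, the differences split into $n/4$ standard
sets. Apply Lemma \ref{standard}.
\end{proof}

Now let $n\equiv2\pmod4$. For a modulus with $|M|_2=|m|_2$ we then have
$|w|_2=|g|_2$ and $|f|_2=|\ell|_2-2$. We denote by $m'$ the odd part of $m$.

\begin{thm}\label{l4}
If $m$ is even, $n\equiv2\pmod4$ and $\ell\equiv4\pmod8$, then $\Kmn$ has a cyclic
and $\phi_n$-symmetric $C_\ell$-factorization.
\end{thm}

\begin{proof}
Take $M=m$, so that $f$ is odd. After removing $(n-2)/4$ standard sets, we are
left with $T$ and one block of each class $a$, $0<a<w/2$. Write $w=Ws$ with $W$ a
power of $2$ and $s$ odd. Then $m'=fs$, and the modulus $2m'$ has the same $f$.
Apply Lemma \ref{oddindex} with $r=m'$, $R=\{g,\dots,(f-1)g\}$, $c=t$ and the
blocks of classes $W,2W,\dots,\frac{s-1}2W$. This is allowed, since $(Z(R),c)$
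has sum $ft$.

The other blocks and the elements $3t,5t,\dots,(2f-1)t$ split into pairs. If
$W=2$, these pairs are odd. If $W\ge4$, then relative to the modulus $W$ there
are $m'$ of them in each class $a$ with $0<a<W/2$, and
$\frac{s-1}2f+\frac{f-1}2=\frac{m'-1}2$ in class $W/2$. So Corollary \ref{pairs}
applies.
\end{proof}

When $8\mid\ell$, the set $T$ needs a different treatment.

\begin{lem}\label{three}
Let $M$ be a modulus with $f$ even and $4\mid w$, let $M\mid x$, and let
\[ (X,c)=\big(U(x),\ (f+1)\tfrac t2\big)\qquad\text{or}\qquad
(X,c)=\big(B(x),\ (5f-1)\tfrac t2\big). \]
Consider $T$, $X$ and three blocks of each class $a$, $0<a<w/2$, one of which
begins with the pair $\{c,c+g\}$. This list is $M$-good. We may arrange that one
starter consists of $t$ alone and that at least $f$ are single odd pairs.
\end{lem}

\begin{proof}
Here $t$ is even and $c$ is an odd multiple of $t/2$, so $c$ has class $w/4$. Let
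$P$ be $Z(T)$ with its last step $t$ replaced by $x+t$. It spans $\{0,w/2\}$ and
has sum $x+ft$. According as $X=U(x)$ or $X=B(x)$, put
\[ Q=\big(\overline{Z(R_1)},\ -(x+3t),\ Z(R_2)\big)\qquad\text{or}\qquad
Q=\overline{Q_{x+t}}. \]
Then $Q$ spans $\{0,w/2\}$ and has sum $(2f-3)t-x$ or $-(2f+1)t-x$, respectively.
In both cases $(P,c,Q,c+g)$ has $4f$ steps and sum $4ft$. It is therefore a piece
covering $\{0,w/4,w/2,3w/4\}$. Blocks covering the edges \eqref{edges} complete it
to a starter of index $M$.

Use $t$ as a starter of index $1$. The remaining elements split into pairs, at
most $f-1$ of which have class $w/2$. A class $a$ with $0<a<w/2$ has $f$ pairs if
$a$ is even and $3f$ if $a$ is odd, except that class $w/4$ has one fewer. Apply
Lemma \ref{absorb}, with $W=w$, to each pair of class $w/2$. Every odd class keeps
at least $3f-1-2(f-1)>f$ pairs. Use all but $f$ of them as starters of index $2$.

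If $w/4$ is odd, we finish by Corollary \ref{pairs} with $(W,\mu,\nu)=(w,f,0)$.
If $w/4$ is even, we use it with $(W,\mu,\nu)=(w/2,2f,f-1)$. In both cases
$\mu-\nu\ge f$.
\end{proof}

\begin{thm}\label{l8}
Let $n\equiv2\pmod4$ and $8\mid\ell$, and let $mn/\ell$ be even. If $n=2$, assume
that $m$ is not a power of $2$. Then $\Kmn$ has a cyclic and $\phi_n$-symmetric
$C_\ell$-factorization.
\end{thm}

\begin{proof}
If $n\ge6$, take $M=m$. Then $f$ is even and $4\mid w$. By Lemma \ref{partition},
the differences split into $(n-6)/4$ standard sets and a list as in Lemma
\ref{three} with $X$ a core.

Let $n=2$, so that $m'>1$, and take $M=m/m'$. Again $f$ is even and $4\mid w$.
Since $g\mid m$, we can write $g=ws$ and $m'=sd$; then $\ell=4fd$. Each class $a$
with $0<a<w/2$ splits into $m'$ blocks, and we choose these to suit Lemma
\ref{three}. The other differences lie in $\gen{w/2}$, in which $\gen t$ has
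index $s$. Those in $\gen t$ split into $T$, $(d-1)/2$ cores and
\[ E=\{fg,2fg,\dots,(d-1)fg\}. \]
Those outside $\gen t$ are represented by the cosets
\[ D_i=iM+\gen g,\qquad D_i'=iM+t+\gen g,\qquad 1\le i\le(s-1)/2, \]
each of which splits into $fd$ pairs.

Choose an odd $j$ with $jf\equiv1\pmod d$, and put $\delta=jfg$. As $fg$ has order
$2d$, the progression $R=\{\delta,\dots,(d-1)\delta\}$ equals $E$ up to signs. It
is a run for the modulus $2m'$, whose blocks have $2d$ terms. The sum of
$(Z(R),t)$ is $((d-1)jf+1)t$, an odd multiple of $dt$. So it is divisible by $m'$
and has order $4f=\ell/d$, as Lemma \ref{oddindex} requires.

Suppose $s=1$, so $d=m'\ge3$. Use Lemma \ref{three} with one core, and put the
other cores and blocks into $(d-3)/2$ standard sets. Replace the starter formed by
$t$ with $(Z(R),t)$, which is a starter of index $m'$. Every difference has now
been used.

Suppose $s\ge3$. Use Lemma \ref{three} with $X=B(M)\subseteq D_1'$, and put the
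cores into $(d-1)/2$ standard sets. This produces at least $f+f(d-1)/2>fd/2$
starters which are single odd pairs.

If $d=1$, then $E$ is empty. If $d\ge3$, take $2d$ consecutive terms from each
$D_i'$, those of $D_1'$ immediately following $B(M)$. There is room for this, since
$2f+2d\le2fd$. By Lemma \ref{oddindex} they give, with $R$ and $t$, a starter of
index $m'$, which replaces the starter formed by $t$.

The rest of the cosets $D_i'$ splits into $\nu\le fd(s-1)/2-f$ pairs of class
$w/2$. Each class $a$ with $0<a<w/2$ still has $\mu=f(m'-d-2)\ge2\nu$ pairs.
Corollary \ref{pairs} disposes of all of these.

Only the $D_i$ remain. Relative to the modulus $2s$, they give $fd$ pairs in each
nonzero even class. Withdraw $fd/2$ of the odd pairs used above as starters. Each
such pair $\{y,y+g\}$ covers $\{0,y\}\subseteq\Z_{2s}$, and pairs from the $D_i$
covering $\M(y)$ complete it to a starter of index $2s$. All the indices used
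divide $m$.
\end{proof}

If $n\equiv2\pmod4$ and $8\mid\ell$, then $4\mid m$. So the cases with $m$ even
left out by Theorems \ref{n0}, \ref{l4} and \ref{l8} all fall under (a) or (b) of
Theorem \ref{main}.

\begin{ex}
Write $[x_0,\dots,x_{k-1}]_\sigma$ for the piece with vertices
$x_0,\dots,x_{k-1},x_0+\sigma$. For $K_{8\times6}$ and $\ell=8$ we have $t=6$, $w=4$
and $f=2$. Lemma \ref{three}, with $X=U(8)$ and $c=9$, gives the starters
\[ [0,18,6,20,29,9,31,27]_0,\qquad [0,10,23,25]_{24},\qquad [0]_6, \]
\[ [0,17]_{12},\qquad[0,37]_{12},\qquad[0,41]_{12},\qquad[0,45]_{12} \]
in $\Z_{48}$. Their indices are $8,4,1,2,2,2,2$, and they generate the $21$
factors of a cyclic and $\phi_6$-symmetric $C_8$-factorization.
\end{ex}

\section{Existence of cyclic $C_\ell$-factorizations, $m$ odd}\label{se:odd}

\begin{thm}\label{modd}
Let $m$ be odd. Then $\Kmn$ has a cyclic $C_\ell$-factorization, unless $n=\ell=4$
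and $m$ is a prime power.
\end{thm}

\begin{proof}
Here $4\mid n$, so $M=2m$ is a modulus. Write $w=2s$; then $m=fs$. By Lemma
\ref{partition}, each class $a$ with $0<a<s$ splits into $n/4$ blocks. The other
differences come from $s\Z_v\setminus m\Z_v$, which is partitioned by the sets
\[ R(x)=\{x+g,\dots,x+(f-1)g\},\qquad x\in m\Z_v. \]
These are empty if $f=1$. We have $-R(x)=R(-x-fg)$, and the fixed points of
$x\mapsto-x-fg$ are $-ft$ and $-ft+v/2$. The two corresponding sets account for
the differences
\[ A=\{t,3t,\dots,(f-2)t\},\qquad A'=A+v/2. \]
From each two opposite sets among the other $R(x)$ we keep one. If $x$ is even,
$R(x)$ is a run whose zigzag has sum $(f-1)t$. If $x$ is odd, it splits into
$(f-1)/2$ odd pairs. For $t$ odd we get $n/4$ runs and $n/4-1$ odd sets; for $t$
even these numbers are interchanged. Counting also the blocks, we have at least
$(n/4-1)(m-1)/2\ge\lfloor n/8\rfloor$ odd pairs outside $A\cup A'$.

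Two of the runs, $R_1$ and $R_2$, and any odd pair $\{y,y+g\}$ give the piece
\[ \big(Z(R_1),\ y+g,\ Z(R_2),\ -y\big), \]
which has sum $2ft$ and covers $\{0,y\}$. Covering $\M(y)$ by two blocks of each
nonzero even class, we obtain a starter of index $2m$, which we call \emph{basic}.
In each case below, the odd pairs left at the end become starters of index $2$.
Note that $t$ and $t+v/2$ have order $\ell$, and that $8\mid n$ if $t$ is even.

\smallskip\noindent\emph{Case 1: $t$ is odd and $8\mid n$.}
Form $n/8$ basic starters. If $f\equiv1\pmod4$, then $A$ and $A'$ split into odd
pairs. Otherwise they do so after $t$ and $t+v/2$ are used as starters of index
$1$.

\smallskip\noindent\emph{Case 2: $t$ is even and $f\equiv1\pmod4$.}
In the zigzag of the run $R(-ft)=(-A)\cup A$, add $v/2$ to the $(f-1)/2$ steps
coming from $-A$. This changes neither the sum nor the vertices modulo $M$, and
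the steps are now $A\cup A'$ up to signs. So this walk can serve as one more
$Z(R_i)$, and we form $n/8$ basic starters.

\smallskip\noindent\emph{Case 3: $t$ is even and $f\equiv3\pmod4$.}
Apply Lemma \ref{oddindex} to one run, $c=t$ and one block of each class
$1,3,\dots,s-2$. Use $t+v/2$ as a starter of index $1$.

Let $W\ge4$ be the largest power of $2$ dividing $g$. Relative to the modulus $W$,
the rest of $A\cup A'$ consists of $(f-3)/2$ pairs of class $W/2$. Each of the
$W/4$ odd classes contains $n/W\ge2$ of the odd sets $R(x)$. So we can apply Lemma
\ref{absorb} to all the pairs of class $W/2$, taking the odd pairs from these
sets. Each odd class keeps at least
\[ \frac nW\cdot\frac{f-1}2-(f-3)\ge\frac nW \]
pairs from the sets $R(x)$, which makes at least $n/4$ in all. With these we form
$n/8-1$ basic starters, using up the runs.

If $s>1$, then relative to the modulus $w$ we still have $2f$ pairs in each nonzero
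even class and at least $f$ pairs of class $1$. Placed on $\M(1)$ and $\{0,1\}$,
they give $f$ starters of index $w$.

\smallskip\noindent\emph{Case 4: $n\equiv4\pmod8$ and $f>1$.}
Now $t$ is odd. We apply Lemma \ref{oddindex} to one run, one block of each class
$2,4,\dots,s-1$ and an element $c$ chosen as follows.

If $f\equiv3\pmod4$, take $c=t$ and use $t+v/2$ as a starter of index $1$. The rest
of $A\cup A'$ splits into odd pairs.

If $f\equiv1\pmod4$, choose $u$ such that $u(fu+2)$ is coprime to $\ell$. This is
possible by the Chinese remainder theorem: $u$ must be odd, and each odd prime
divisor of $\ell$ excludes at most two residues. Up to sign, the first half of
$R(fut)$, namely
\[ H=\{(fu+2)t,(fu+4)t,\dots,(fu+f-1)t\}, \]
is $A$, $A'$ or one half of an odd set. Take $c=-(fu+f-1)t$. The sum in Lemma
\ref{oddindex} is then $-fut$, which is divisible by $m$ and has order $\ell/f$.
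Use $(fu+2)t$ as a starter of index $1$. Since $(f-1)/2$ is even, what is left of
$A$, $A'$ and the odd sets splits into pairs. We have lost one pair but gained
those of $A\cup A'$, so at least $\lfloor n/8\rfloor$ odd pairs remain.

In both situations we finish with $(n-4)/8$ basic starters.

\smallskip\noindent\emph{Case 5: $n\equiv4\pmod8$ and $f=1$.}
Here $m\mid t$, that is, $\ell\mid n$. If $n=4$, then $\ell=4$ and Theorem
\ref{four} applies. Let $n\ge12$. Then $w=2m$, and the differences split into
$n/4\ge3$ pairs of each class $1,\dots,m-1$. Put $z=(m+1)/2$ and partition
$\Z_{2m}$ as follows.
\begin{itemize}
\item For $m\equiv1\pmod4$, take $\{j,-j\}$ for $1\le j<z$, the edge $\{0,z\}$ and
the nest on $[z+1,2m-z]$.
\item For $m\equiv3\pmod4$ and $m>3$, take $\{j,-j\}$ for $2\le j<z$, the edge
$\{0,z+1\}$, the nest on $[z+3,2m-z]$ and the set $\{-1,1,z,z+2\}$. The last set is
covered by a square with classes $2$ and $z+1$.
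\item For $m=3$, take $\{4,5\}$ and $\{0,1,2,3\}$. The last set is covered by a
square with classes $2$ and $1$.
\end{itemize}
This gives a starter of index $2m$. It uses one pair of each even class and
$(m+1)/2$ odd pairs, at most three of any class and none of class $m$. There remain
\[ \frac n4\cdot\frac{m-1}2-\frac{m+1}2\ \ge\ \frac n4-2\ \ge\ \frac{n-4}8 \]
odd pairs, so we can finish with $(n-4)/8$ basic starters.

\smallskip
In all five cases each difference is used exactly once, and Proposition
\ref{crit} gives the factorization.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{ex}
For $K_{9\times4}$ and $\ell=12$ we have $t=s=f=3$. Case 4 gives the starter
$\{[0,12,6]_9,\ [2,34,8,28,14,22]_{18}\}$ of index $9$ in $\Z_{36}$, together with
$[0]_{21}$, $[0,7]_6$, $[0,19]_6$ and $[0,31]_6$. They generate the $16$ factors of
a cyclic $C_{12}$-factorization. By Theorem \ref{four}, this graph has no cyclic
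$C_4$-factorization.
\end{ex}

\begin{thebibliography}{9}

\bibitem{AS} F. Akinola and M.W. Schroeder, \emph{On cyclic symmetric Hamilton
cycle decompositions of complete multipartite graphs}, Discrete Math.

\bibitem{BDF} M. Buratti and A. Del Fra, \emph{Cyclic Hamiltonian cycle systems of
the complete graph}, Discrete Math. \textbf{279} (2004), 107--119.

\bibitem{BR} M. Buratti and G. Rinaldi, \emph{On sharply vertex transitive
$2$-factorizations of the complete graph}, J. Combin. Theory Ser. A \textbf{111}
(2005), 245--256.

\bibitem{JM} H. Jordon and J. Morris, \emph{Cyclic hamiltonian cycle systems of the
complete graph minus a $1$-factor}, Discrete Math. \textbf{308} (2008), 2440--2449.

\bibitem{L} J. Liu, \emph{The equipartite Oberwolfach problem with uniform tables},
J. Combin. Theory Ser. A \textbf{101} (2003), 20--34.

\bibitem{MPP} F. Merola, A. Pasotti and M.A. Pellegrini, \emph{Cyclic and symmetric
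hamiltonian cycle systems of the complete multipartite graph: even number of
parts}, Ars Math. Contemp. \textbf{12} (2017), 219--233; arXiv:1504.07369.

\bibitem{PP} A. Pasotti and M.A. Pellegrini, \emph{Cyclic uniform $2$-factorizations
of the complete multipartite graph}, Graphs Combin. \textbf{34} (2018), 901--930;
arXiv:1603.06469.

\bibitem{S} M.W. Schroeder, \emph{$\phi$-symmetric Hamilton cycle decompositions of
graphs}, Discrete Math. \textbf{338} (2015), 1586--1594.

\end{thebibliography}

\end{document}
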